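\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{tr}
\def\oo#1{\mathbin{{}_{(#1)}}}
\def\HH{\mathcal H}
\def\tH{\widetilde{\mathcal H}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Hochschild cohomologies and split extensions]{Higher Hochschild cohomologies and split extensions of associative conformal algebras with a finite faithful representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hochschild cohomologies of every semisimple associative conformal algebra with a finite faithful representation vanish in degrees $\ge3$ for all conformal bimodules, and we give a formula for the second cohomology group. We then classify, with no semisimplicity assumption, the associative conformal algebras with a finite faithful representation that split in every extension with a nilpotent kernel. We also disprove a conjecture of Kolesnikov and Kozlov on associative envelopes of finite Lie conformal superalgebras.
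\end{abstract}

\maketitle

\section{Introduction}

Conformal algebras were introduced in \cite{Kac} as an axiomatic description of the singular part of the operator product expansion in conformal field theory. When a Lie conformal (super)algebra acts on a free module of rank $n$ over $H=\Bbbk[\partial]$, the operators of this action generate a subalgebra of the associative conformal algebra $\Cend_n$. The subalgebras of $\Cend_n$, $n\ge1$, are the associative conformal algebras with a finite faithful representation (FFR).

Such an algebra has a nilpotent radical, and the quotient by the radical is a direct sum of algebras $\Cur_n$ and $\Cend_{n,Q}$, where $Q$ is a nondegenerate polynomial matrix \cite{Kol06}. The radical splits off if the algebra is finite \cite{Zel}, but not in general \cite{Kol07}. The obstructions lie in the second of the Hochschild cohomology groups $\HH^p(C,M)$ defined in \cite{BKV}.

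The group $\HH^2(C,M)$ vanishes for all bimodules $M$ if $C$ is $\Cur_n$, $\Cend_n$ \cite{Dol09} or $\Cend_{1,x}$ \cite{Koz}. Kolesnikov and Kozlov \cite[Theorem~6]{KK} found all semisimple algebras $C$ with a FFR that have this property. Their condition can be written as $d(C)\le1$, where $d(C)$ is the sum of the numbers $\deg\det Q$ over the summands $\Cend_{n,Q}$ of $C$. Higher degrees are harder, because locality prevents the classical dimension shift. Alhussein and Kolesnikov proved that $\HH^p(C,M)=0$ for all $p\ge2$ in two cases: $C=\Cend_{1,x}$ with $M$ a finite left module \cite{AK1}, and $C=\Cend_n$ with $M$ arbitrary \cite{AK2}.

In this paper we first treat all semisimple algebras $C$ with a FFR and all bimodules $M$. We prove that $\HH^p(C,M)=0$ for $p\ge3$ and compute $\HH^2(C,M)$ (Theorem~\ref{thm:main}). Hence the Hochschild dimension of $C$ is at most one if $d(C)\le1$, and exactly two otherwise. We also find the dimension of the space of infinitesimal deformations of $\Cend_{n,Q}$.

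Next, we remove the semisimplicity assumption from the theorem of \cite{KK}. Using the vanishing of $\HH^3$, we classify all algebras with a FFR that split in every extension with a nilpotent kernel (Theorem~\ref{thm:class}). They are described by quivers, and many of them have a nonzero radical. Finally, we show that the conjecture stated at the end of \cite{KK} fails for the small $N=4$ conformal superalgebra (Proposition~\ref{prop:N4}).

We compute with the annihilation algebra, following \cite{BKV,AK1,AK2}, but use different resolutions and keep track of locality. The lifting arguments in Section~\ref{sec:split} are modelled on the theory of quasi-free algebras \cite{CQ}. Everywhere below, $\Bbbk$ is an algebraically closed field of characteristic zero.

\section{Preliminaries}

An associative conformal algebra is an $H$-module $C$ with a bilinear operation $a\oo\lambda b=\sum_m\frac{\lambda^m}{m!}\,a\oo m b\in C[\lambda]$ such that
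\begin{gather*}
\partial a\oo\lambda b=-\lambda(a\oo\lambda b),\qquad a\oo\lambda\partial b=(\partial+\lambda)(a\oo\lambda b),\\
a\oo\lambda(b\oo\mu c)=(a\oo\lambda b)\oo{\lambda+\mu}c.
\end{gather*}
Conformal bimodules are defined by the same identities. For $H$-submodules $U$ and $V$, we write $UV$ for the span of all $u\oo m v$.

The algebra $\Cend_n$ is $M_n(\Bbbk[\partial,x])$ with the product
\begin{equation}\label{eq:prod}
a(\partial,x)\oo\lambda b(\partial,x)=a(-\lambda,x)\,b(\partial+\lambda,x+\lambda).
\end{equation}
We use \eqref{eq:prod} for rectangular matrices too. Put $\Cur_n=M_n(\Bbbk[\partial])$ and $\Cend_{n,Q}=Q(x)\Cend_n$. An algebra with a FFR is a free $H$-module, being a submodule of one.

\begin{theorem}[\cite{Kol06,BKL}]\label{thm:str}
An associative conformal algebra $E$ with a FFR has a maximal nilpotent ideal $R$, called the radical. The quotient $E/R$ is a finite direct sum of algebras $\Cur_n$ and $\Cend_{n,Q}$, where $Q=\diag(f_1,\dots,f_n)$, the $f_k\in\Bbbk[x]$ are monic, and $f_1\mid\dots\mid f_n$.
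\end{theorem}

If $\deg\det Q=1$, a shift of $x$ allows us to take $Q=\diag(1,\dots,1,x)$. The opposite algebra $E^{\rm op}$ has the product $b\oo{-\partial-\lambda}a$. The map $a\mapsto a(\partial,\partial-x)^T$ is an anti-automorphism of $\Cend_n$, so $E^{\rm op}$ has a FFR whenever $E$ does. Since $Q(x)a\mapsto aQ(x-\partial)$ is an isomorphism of $\Cend_{n,Q}$ onto $\Cend_nQ(x-\partial)$, the algebras $\Cur_n$, $\Cend_n$ and $\Cend_{n,\diag(1,\dots,1,x)}$ are isomorphic to their opposites. Exchanging the two sides of a bimodule over a direct sum of these algebras gives another bimodule, its \emph{mirror image}.

We recall the description of cohomologies from \cite{BKV}; see also \cite[Remark~2]{KK}. The annihilation algebra $\mathcal A(C)$ is spanned by symbols $a(m)$, $a\in C$, $m\ge0$, linear in $a$, with
\[
(\partial a)(m)=-m\,a(m-1),\qquad a(m)b(l)=\sum_s\binom ms(a\oo s b)(m+l-s).
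\]
It has the derivation $\partial:a(m)\mapsto(\partial a)(m)$, and it acts on a conformal bimodule $M$ by
\[
\sum_m\frac{\lambda^m}{m!}\,a(m)u=a\oo\lambda u,\qquad \sum_m\frac{\lambda^m}{m!}\,u\,a(m)=u\oo{-\partial-\lambda}a .
\]
An $\mathcal A(C)$-bimodule is \emph{local} if $a(m)u=u\,a(m)=0$ for $m\gg0$ whenever $a$ and $u$ are fixed. Local one-sided modules are defined similarly. Conformal bimodules are the same as local bimodules with an operator $\partial$ satisfying the Leibniz rule.

The \emph{basic complex} $\widetilde{\mathcal C}^\bullet(C,M)$ consists of the Hochschild cochains $\gamma$ of $\mathcal A(C)$ such that, for any fixed $a_1,\dots,a_p$, only finitely many values $\gamma(a_1(m_1),\dots,a_p(m_p))$ are nonzero. Denote its cohomologies by $\tH^p(C,M)$. The groups $\HH^p(C,M)$ are the cohomologies of $\widetilde{\mathcal C}^\bullet/\partial\widetilde{\mathcal C}^\bullet$. On generating functions, $\partial$ acts as multiplication by $\partial+\lambda_1+\dots+\lambda_p$, which is injective for $p\ge1$. Hence for $p\ge1$ there is an exact sequence
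\begin{equation}\label{eq:red}
0\to\tH^p/\partial\tH^p\to\HH^p\to\Ker\big(\partial|_{\tH^{p+1}}\big)\to0 .
\end{equation}

Let $C$ be free over $H$. Then the cochain functors are exact in $M$, and $\HH^2(C,M)$ classifies the extensions of $C$ with square-zero kernel $M$ \cite{BKV,Dol07}. So $\HH^2(C,M)=0$ for all $M$ if and only if $C$ splits in every extension with a nilpotent kernel. We call such an algebra \emph{smooth}. Taking pullbacks, one sees that homomorphisms from a smooth algebra lift along surjections with nilpotent kernels.

We also need the following standard form of Kashiwara's lemma.

\begin{lemma}\label{lem:K}
Let $p,q$ be operators on a vector space $U$ such that $[p,q]=\pm1$ and $p$ is locally nilpotent. Then the natural map $\Bbbk[q]\otimes\Ker p\to U$ is bijective.
\end{lemma}

\section{Cohomologies of semisimple algebras}

Let $C=\bigoplus_iC_i$ be a finite direct sum as in Theorem~\ref{thm:str}. Write $C_i=Q_iS_i$, where either $S_i=\Cur_{n_i}$ and $Q_i=1$, or $S_i=\Cend_{n_i}$. We call $i$ a $\Cur$-index or a $\Cend$-index accordingly. Put
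\[
S=\bigoplus_iS_i,\qquad Q=\sum_iQ_i,\qquad d_i=\deg\det Q_i,\qquad d(C)=\sum_id_i.
\]

Let $W=\Bbbk\langle x,t\mid tx-xt=1\rangle$ be the Weyl algebra. The algebra $B=\mathcal A(S)$ is the direct sum of the algebras $B_i=M_{n_i}(\Bbbk[t])$ or $M_{n_i}(W)$, with identity elements $1_i$. Here $a(m)=a(x)t^m$ for $a=a(x)$, and $\partial=-d/dt$. By $Qa\leftrightarrow a$ we identify $\mathcal A(C)=QB$ with
\[
A=(B,\circ),\qquad a\circ b=aQb.
\]
Actions of $A$ are denoted by a dot, and $A^1=\Bbbk\mathbf 1\oplus A$ is $A$ with an adjoined identity. Since $M_n(W)$ is simple, there are finitely many $u_k,v_k\in B$ such that
\begin{equation}\label{eq:uv}
\sum_ku_kQv_k=1.
\end{equation}

To control locality, we work with \emph{bigraded spaces} $U=\bigoplus_{r,m\ge0}U_{r,m}$, $\dim U_{r,m}<\infty$. In $A$ and $B$, a constant matrix times $x^rt^m$ has bidegree $(r,m)$, and tensor products carry the total bidegree. A linear map $U\to U'$ is \emph{tame} if for every $r$ there is $c$ such that, for all $m$, it sends $U_{r,m}$ into $\bigoplus_{r'\le c,\ m'\ge m-c}U'_{r',m'}$. Sums, compositions and tensor products of tame maps are tame. The products of $A$ and $B$ are tame, and so is $\partial$.

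A linear map from $U$ to a vector space is \emph{local} if for every $r$ it vanishes on $U_{r,m}$ for $m\gg0$. A tame map followed by a local one is local. The basic cochains are precisely the local maps $A^{\otimes p}\to M$.

Let $\Lambda$ be $A^1$ or $B$. A \emph{tame resolution} is a complex of $\Lambda$-bimodules $P_\bullet\to\Lambda\to0$ with the following properties:
\begin{itemize}
\item its terms are bigraded spaces, and the actions and differentials are tame;
\item it has a tame linear contracting homotopy;
\item each $P_p$ is a retract, by tame bimodule maps, of some $\Lambda\otimes U\otimes\Lambda$.
\end{itemize}

\begin{lemma}\label{lem:comp}
Let $P_\bullet$ be a tame resolution and $M$ a local unital $\Lambda$-bimodule. The complex of local bimodule maps $P_\bullet\to M$ has cohomologies $\tH^\bullet(C,M)$ if $\Lambda=A^1$, and $\tH^\bullet(S,M)$ if $\Lambda=B$. Suppose $M$ is conformal and the augmented complex $P_\bullet$ has a tame endomorphism $\partial$ that extends $\partial$ on $\Lambda$ and satisfies the Leibniz rule. Then this identification is $H$-linear.
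\end{lemma}

\begin{proof}
A local map $U\to M$ takes only a finite-dimensional space of values on each $\bigoplus_mU_{r,m}$. Since $M$ is local, its bimodule extension to $\Lambda\otimes U\otimes\Lambda$ is local. This proves the claim for the bar resolutions $A^1\otimes A^{\otimes\bullet}\otimes A^1$ and $B\otimes B^{\otimes\bullet}\otimes B$, which are tame.

The usual comparison theorem constructs chain maps and homotopies from the contractions, retractions and actions, using only sums, compositions and tensor products. So any two tame resolutions are homotopy equivalent by tame bimodule maps. If $\phi$ is such an equivalence, then $\partial\phi-\phi\partial$ is a tame bimodule chain map lifting zero. It is therefore tamely null-homotopic.
\end{proof}

For $\Cend$-indices $i,j$ and a $\Bbbk[z]$-module $N$, put
\[
X_{ij}(N)=M_{n_i\times n_j}(\Bbbk[x,y])\otimes N .
\]
This is a $B$-bimodule. Constant matrices act naturally; $x,t$ act on the left as $x,D_x$ and on the right as $y,-D_y$, where $D$ denotes a partial derivative. With $\partial=x-y+z$ it is a conformal $S$-bimodule.

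Conversely, let $X$ be a conformal $S$-bimodule that is unital over $B$. By Lemma~\ref{lem:K},
\begin{equation}\label{eq:N}
1_iX1_j\simeq X_{ij}(N),\qquad N=\{\xi\in e_{11}^{(i)}Xe_{11}^{(j)}\mid t\xi=\xi t=0\},
\end{equation}
where $e_{11}^{(i)}$ is the first matrix unit of $B_i$. The operator $z=\partial-x+y$ commutes with both actions, so it preserves $N$.

\begin{lemma}\label{lem:S}
For $X$ as above, $\tH^p(S,X)=0$ for $p\ge2$. The space $\tH^1(S,X)$ is spanned by the classes of derivations vanishing on $Q$ and of derivations $\delta_w$. Here $i$ is a $\Cend$-index, $w$ runs over $N$ for $1_iX1_i\simeq X_{ii}(N)$, and
\[
\delta_w(Q)=\Delta_i\otimes w,\qquad \Delta_i=\frac{Q_i(x)-Q_i(y)}{x-y}.
\]
\end{lemma}

\begin{proof}
Consider the Koszul complex $W\otimes\bigwedge^\bullet\langle dx,dt\rangle\otimes W\to W$ of the commuting operators $a\otimes b\mapsto ag\otimes b-a\otimes gb$, $g=x,t$. Give $dx$ and $dt$ bidegrees $(1,0)$ and $(0,1)$. The differential $d$, including the augmentation, is a sum of maps of bidegrees $(-s,-s)$, $s\ge0$. Its component with $s=0$ is the Koszul resolution of the commutative algebra $\Bbbk[x,t]$, which has a contraction $h$ of bidegree $(0,0)$. Then $dh+hd=1+\eta$, where $\eta$ has only components with $s\ge1$. So $h(1+\eta)^{-1}$ is a tame contraction. The algebra $\Bbbk[t]$ has the analogous resolution of length one.

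Tensoring these complexes with $M_{n_i}(\Bbbk)$ and summing over $i$, we get a tame resolution of $B$. Hence $\tH^\bullet(S,X)$ is the sum of the Koszul cohomologies of the spaces $e_{11}^{(i)}Xe_{11}^{(i)}$. A Koszul $1$-cocycle gives the values on $x$ and $t$ of a derivation. This derivation extends to $B_i$ entrywise and to the other summands by zero.

For a $\Cur$-index there is no cohomology above degree one, and these derivations vanish on $Q$. For a $\Cend$-index we have the operators $x-y$ and $D_x+D_y$ on $\Bbbk[x,y]\otimes N$. The second is surjective with kernel $\Bbbk[x-y]\otimes N$. On this kernel the first is injective with cokernel $N$. So the cohomology is $N$, placed in degree one, and $w\in N$ is represented by $\delta_w(x)=w$, $\delta_w(t)=0$.
\end{proof}

For a conformal $C$-bimodule $M$, define
\begin{align*}
M^l&=\{g:B\to M\mid g(a\circ b)=a\cdot g(b)\},\\
M^r&=\{h:B\to M\mid h(a\circ b)=h(a)\cdot b\},\\
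M^\natural&=\{f:B\otimes B\to M\mid f(a\circ b,c)=a\cdot f(b,c),\ f(a,b\circ c)=f(a,b)\cdot c\}.
\end{align*}
The operator $\partial$ acts on these spaces as on cochains. The formula $(bfc)(a,a')=f(ab,ca')$ makes $M^\natural$ a unital $B$-bimodule. By \eqref{eq:uv},
\begin{equation}\label{eq:fin}
f(a,b)=\sum_{k,l}(au_k)\cdot f(v_k,u_l)\cdot(v_lb),
\end{equation}
and there are similar formulas for $g$ and $h$. Thus all these maps are local, and each is determined by finitely many values. In particular, $t^mf=ft^m=0$ for $m\gg0$, so $M^\natural$ is a conformal $S$-bimodule. Denote by $N_{ij}(M)$ the $\Bbbk[z]$-module \eqref{eq:N} for $X=M^\natural$.

A $B$-bimodule $X$ gives an $A$-bimodule $X_Q$ with $a\cdot\xi=aQ\xi$ and $\xi\cdot b=\xi Qb$. Formula \eqref{eq:fin} has two more consequences.
\begin{itemize}
\item Local $A$-bimodule maps $(B\otimes U\otimes B)_Q\to M$ are the same as local maps $U\to M^\natural$.
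\item If $X$ is unital and local, then every $f\in(X_Q)^\natural$ satisfies $f(a,b)=af(1,1)b$. Hence $(X_Q)^\natural\simeq X$.
\end{itemize}

Let $K^\bullet$ be the complex $M\to M^l\oplus M^r\xrightarrow{\ \iota\ }M^\natural$ in degrees $0,1,2$, where
\[
u\mapsto(a\mapsto a\cdot u,\ a\mapsto-u\cdot a),\qquad \iota(g,h)(a,b)=g(a)\cdot b+a\cdot h(b).
\]

\begin{proposition}\label{prop:les}
There is an exact sequence of $H$-modules
\[
\dots\to H^p(K^\bullet)\to\tH^p(C,M)\to\tH^p(S,M^\natural)\to H^{p+1}(K^\bullet)\to\cdots,
\]
in which the class of a derivation $\delta\in\widetilde{\mathcal C}^1(S,M^\natural)$ goes to the class of $\delta(Q)$.
\end{proposition}

\begin{proof}
Let $K_\bullet$ be the complex
\[
A\otimes A\to(A\otimes A^1)\oplus(A^1\otimes A)\to A^1\otimes A^1
\]
with differentials $\xi\mapsto(\xi,\xi)$ and $(\xi,\xi')\mapsto\xi-\xi'$. It is the tensor square of $A\to A^1$, so the augmented complex $K_\bullet\to\Bbbk$ has a tame contraction. Let $Y_p=(B\otimes B^{\otimes p}\otimes B)_Q$ with the bar differential of $B$. The augmented complex $Y_\bullet\to B_Q=A$ also has a tame contraction.

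The maps $a\mapsto\sum au_k\otimes v_k$ and $a\mapsto\sum u_k\otimes v_ka$ exhibit $A$ as a tame retract of the left module $A^1\otimes A$ and of the right module $A\otimes A^1$. Hence each $K_p$ and each $Y_p=A\otimes B^{\otimes p}\otimes A$ is a tame retract of a free bimodule.

Define bimodule maps $\tau:K_1\to Y_0$ and $\tau:K_2\to Y_1$ by
\[
\tau(a\otimes\mathbf 1,0)=a\otimes1,\qquad \tau(0,\mathbf 1\otimes b)=-1\otimes b,\qquad \tau(a\otimes b)=a\otimes Q\otimes b.
\]
We have $\tau d(a\otimes b)=a\otimes Qb-aQ\otimes b=-d\tau(a\otimes b)$. So $P_\bullet=K_\bullet\oplus Y_\bullet$ is a complex with the differential $(\xi,\xi')\mapsto(d\xi,\ \tau\xi+d\xi')$. It maps onto $A^1$ by the product of $A^1$ on $K_0$ and by $a\otimes b\mapsto-ab$ on $Y_0$, and this augmentation kills $dP_1$.

The augmented complex is a degreewise split extension of $K_\bullet\to\Bbbk$ by $Y_\bullet\to A$, so it has a tame contraction. Thus $P_\bullet$ is a tame resolution. All its differentials commute with $\partial$, since $\partial Q=0$.

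The local bimodule maps from $K_\bullet$ and from $Y_\bullet$ to $M$ form the complexes $K^\bullet$ and $\widetilde{\mathcal C}^\bullet(S,M^\natural)$. Lemma~\ref{lem:comp} now gives the exact sequence. The connecting map is composition with $\tau$.
\end{proof}

For $\Cend$-indices $i,j$, let $T_{ij}$ be the quotient of $M_{n_i\times n_j}(\Bbbk[x,y])$ by the span of all matrices $Q_i(x)a$ and $aQ_j(y)$ and, if $i=j$, of the single matrix $\Delta_i$. Since $(x-y)\Delta_i=Q_i(x)-Q_i(y)$, we may view $T_{ij}$ as a $\Bbbk[z]$-module with $z$ acting as $y-x$.

Let $d_i>0$ and let $f$ be the last diagonal entry of $Q_i$. Setting $y=x$ turns the last diagonal entry of $\Delta_i$ into $f'$, which is not divisible by $f$. Therefore
\begin{equation}\label{eq:dim}
\dim T_{ij}=d_id_j\quad(i\ne j),\qquad \dim T_{ii}=\max(d_i^2-1,0).
\end{equation}

\begin{theorem}\label{thm:main}
Let $C$ be a semisimple associative conformal algebra with a FFR, and let $M$ be any conformal $C$-bimodule. Then $\HH^p(C,M)=0$ for all $p\ge3$, and
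\[
\HH^2(C,M)\simeq\Coker\Big(M^l\oplus M^r\to\bigoplus_{i,j}T_{ij}\otimes_{\Bbbk[z]}N_{ij}(M)\Big),
\]
where $i,j$ run over the $\Cend$-indices and the map is induced by $\iota$. If $M=CM=MC$, this map is zero.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:les} and Lemma~\ref{lem:S}, $\tH^p(C,M)=0$ for $p\ge3$. Moreover, $\tH^2(C,M)$ is the quotient of $M^\natural$ by the image of $\iota$ and the elements $\Delta_i\otimes w$, $w\in N_{ii}(M)$. By \eqref{eq:red}, $\HH^p=0$ for $p\ge3$ and $\HH^2=\tH^2/\partial\tH^2$.

For $f\in M^\natural$ we have $\iota(f(\cdot,1),0)=fQ$ and $\iota(0,f(1,\cdot))=Qf$. So the image of $\iota$ contains $QM^\natural+M^\natural Q$. This subspace contains $1_iM^\natural1_j$ whenever $i$ or $j$ is a $\Cur$-index. By \eqref{eq:N}, the quotient of $M^\natural$ by this subspace and the elements $\Delta_i\otimes w$ is $\bigoplus T_{ij}\otimes N_{ij}(M)$. Factoring out the image of $\partial=x-y+z$ turns $\otimes$ into $\otimes_{\Bbbk[z]}$, and the formula follows.

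Suppose $M=M\cdot A$ and $g\in M^l$. Write $g(v_k)=\sum_sm_{ks}\cdot b_{ks}$. Then $\iota(g,0)=fQ$, where $f\in M^\natural$ is given by $f(a,c)=\sum_{k,s}(au_k)\cdot m_{ks}\cdot(b_{ks}c)$. Symmetrically, $M=A\cdot M$ implies $\iota(0,M^r)\subseteq QM^\natural$.
\end{proof}

\begin{corollary}\label{cor:dim}
If $d(C)\le1$, then $\HH^p(C,M)=0$ for all $p\ge2$ and all $M$. If $d(C)\ge2$, then $\HH^2(C,M)\ne0$ for some $M=X_{ij}(\Bbbk[z])_Q$.
\end{corollary}

\begin{proof}
By \eqref{eq:dim}, all $T_{ij}$ vanish if and only if $d(C)\le1$. The bimodule $M=X_{ij}(\Bbbk[z])_Q$ satisfies $M=CM=MC$ by \eqref{eq:uv}, and $M^\natural\simeq X_{ij}(\Bbbk[z])$. So $\HH^2(C,M)\simeq T_{ij}$.
\end{proof}

For $p=2$ this recovers the theorem of \cite{KK}.

\begin{corollary}\label{cor:def}
Let $C=\Cend_{n,Q}$ with $Q=\diag(f_1,\dots,f_n)$, $f_1\mid\dots\mid f_n$, $\deg f_n>0$. Then
\[
\dim\HH^2(C,C)=\sum_{k=1}^n(2n-2k+1)\deg f_k-1 .
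\]
\end{corollary}

\begin{proof}
The regular bimodule is $S_Q$. Putting $y=x-\partial$ identifies $S=\Cend_n$ with $X_{11}(\Bbbk)$, where $z$ acts on $\Bbbk$ by zero. Hence $\HH^2(C,C)=T_{11}/(x-y)T_{11}$. This is the quotient of $\bigoplus_{k,l}\Bbbk[x]/(f_k,f_l)$ by the line through the nonzero class of $Q'(x)$.
\end{proof}

\section{Split extensions of algebras with a radical}\label{sec:split}

By a \emph{conformal quiver} we mean a quiver $\Gamma$ with vertices $0,1,\dots,r$ and positive integers $n_0,\dots,n_r$, equipped with the following data. Each vertex $i\ge1$ is declared a $\Cur$-vertex or a $\Cend$-vertex. The vertex $0$ is either \emph{void}, with $n_0=1$, or a $\Cend$-vertex. In the latter case some of the arrows starting at $0$ may be \emph{marked}. We require:
\begin{itemize}
\item[(Q1)] no arrow ends at a void vertex, and no arrow goes from a $\Cur$-vertex to a $\Cur$-vertex;
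\item[(Q2)] no path of positive length both starts and ends at a $\Cend$-vertex.
\end{itemize}
Thus paths have length at most three. We call $\Gamma$ \emph{admissible} if it has at most countably many arrows and only finitely many paths start or end at $\Cend$-vertices.

Put $Q_0=\diag(1,\dots,1,x)$, of size $n_0$. For a path $\pi$ from $i$ to $j$, let
\[
E_\pi=\begin{cases}
0&\text{if $\pi$ is the trivial path at a void vertex},\\
M_{n_i\times n_j}(\Bbbk[\partial])&\text{if $\pi$ is any other path with no $\Cend$-vertex},\\
Q_0M_{n_i\times n_j}(\Bbbk[\partial,x])&\text{if $i=0$ is a $\Cend$-vertex, $\pi$ not a marked arrow},\\
M_{n_i\times n_j}(\Bbbk[\partial,x])&\text{otherwise}.
\end{cases}
\]
Let $E(\Gamma)=\bigoplus_\pi E_\pi$. The product $E_\pi\otimes E_{\pi'}\to E_{\pi\pi'}[\lambda]$ is given by \eqref{eq:prod} if $\pi'$ starts where $\pi$ ends, and it is zero otherwise. This is an associative conformal algebra. Our aim is to prove that these algebras and their opposites account for all smooth algebras with a FFR.

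The trivial paths give a subalgebra $C=C_0\oplus\dots\oplus C_r$ with $d(C)\le1$. Here $C_0$ is $0$ or $\Cend_{n_0,Q_0}$, and the other summands are $\Cur_{n_i}$ or $\Cend_{n_i}$. Every semisimple algebra with a FFR and $d(C)\le1$ has this form.

Every arrow $\alpha$ gives a $C$-bimodule $E_\alpha$, and $E_\alpha=E_\alpha C$ by \eqref{eq:uv}. Call $\alpha$ \emph{singular} if it is marked or starts at a void vertex. These are exactly the arrows with $E_\alpha\ne CE_\alpha$. In the next lemma, an arrow is any arrow permitted by (Q1) and (Q2), and projectivity refers to the category of all conformal $C$-bimodules.

\begin{lemma}\label{lem:proj}
Let $d(C)\le1$. Every $E_\alpha$ is projective. Conversely, let $V$ be a projective bimodule with $C_iVC_j=0$ for all $\Cend$-vertices $i,j$. Then $V$ is a direct sum of bimodules of the following kinds:
\begin{itemize}
\item bimodules $E_\alpha$;
\item mirror images of $E_\alpha$ with singular $\alpha$;
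\item copies of $H$ with zero actions, which occur only if $C_0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The central idempotents $1_1,\dots,1_r$ and $\mathbf 1-\sum_{i\ge1}1_i$ of $A^1$ are killed by $\partial$. They decompose the category of bimodules into blocks $(i,j)$, $0\le i,j\le r$, so $V=\bigoplus V_{ij}$. Write $A_i=\mathcal A(C_i)$.

We begin with a local left $A_i$-module $U$, where $i$ is a $\Cend$-vertex. Let $F=\Bbbk[x]^{n_i}$ be the standard $B_i$-module, and let $a\in A_i$ act on it as $Q_ia$. The space $U^l$ is a local unital $B_i$-module under $(bg)(a)=g(ab)$, so $U^l\simeq F\otimes N$ for a vector space $N$. The map $\varkappa:U\to U^l$, $\varkappa(u)(a)=a\cdot u$, is $A_i$-linear.

The map $g\mapsto g(1)$ sends $U^l$ onto $A_i\cdot U$. Its composition with $\varkappa$ is multiplication by $Q_i$, which is injective. Hence
\begin{equation}\label{eq:kappa}
\varkappa:A_i\cdot U\to Q_iF\otimes N\quad\text{is bijective}.
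\end{equation}
If $i=0$, then $\dim F/Q_0F=1$. Choose a complement to $\Ker\varkappa$ that contains $A_0\cdot U$. It is a submodule, and $\varkappa$ maps it onto $Q_0F\otimes N+F\otimes N'$ for a subspace $N'\subseteq N$. Thus $U$ is a direct sum of copies of $F$, $Q_0F$ and the trivial module $\Bbbk$.

The only nonzero proper submodule of $F$ is $Q_0F$, which is simple and nontrivial. So a surjection from such a direct sum onto $F$ or $Q_0F$ restricts to an isomorphism on one of the summands. Thus $F$ and $Q_0F$ are projective. The module $\Bbbk$ is not, because $F\to\Bbbk$ does not split.

\smallskip
\emph{Blocks $(i,j)$ where $j$ is a $\Cur$-vertex.} Apply Lemma~\ref{lem:K} to $\partial$ and the right action of $t$. A bimodule $M$ in this block equals $H\otimes U\otimes\Bbbk^{1\times n_j}$, where $U=\{u\in Me_{11}\mid ut=0\}$. The functor $M\mapsto U$ is an equivalence with the category of local left $A_i$-modules, unital if $i\ge1$. On $E_\alpha$ the right action of $t$ is $D_\partial$. There are four cases.
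\begin{itemize}
\item If $i$ is void, we get the category of vector spaces, and $E_\alpha$ corresponds to $\Bbbk$.
\item If $i\ge1$ is a $\Cend$-vertex, all modules are sums of copies of the simple module $F$, which corresponds to $E_\alpha$.
\item If $i=0$ is a $\Cend$-vertex, the projective modules are the sums of copies of $F$ and $Q_0F$. These correspond to marked and unmarked arrows.
\item If $i$ is a $\Cur$-vertex, we get the category of $\Bbbk[t]$-modules with locally nilpotent $t$. For every $m$, a projective $U$ is a direct summand of a sum of modules $\Bbbk[t]/(t^l)$ with $l>m$. So $\Ker t\subseteq\bigcap_mt^mU=0$ and $U=0$.
\end{itemize}

\emph{Blocks $(0,j)$ where $0$ is void.} If $j=0$, this is the category of $H$-modules. If $j$ is a $\Cend$-vertex, then, as in \eqref{eq:N}, $M\mapsto\{u\in Me_{11}\mid ut=0\}$ is an equivalence with the category of $\Bbbk[z]$-modules, where $z=\partial+y$. It sends $E_\alpha$ to a free module of rank one. In both cases the projective modules are the free ones.

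\smallskip
\emph{Mirror images of these blocks} are treated symmetrically. For an arrow from a $\Cur$-vertex to a $\Cend$-vertex $j$, the bimodule $E_\alpha$ corresponds to the space of rows $\Bbbk[y]^{1\times n_j}$ on which $a$ acts from the right as $Q_ja$. This is the mirror image of $Q_jF$.

\smallskip
\emph{Blocks $(i,j)$ where both are $\Cend$-vertices.} We claim that a projective bimodule $P$ in such a block has zero left annihilator. This is clear for $i\ge1$. For $i=0$, put $U=P/CP$ and let $\partial$ act on $F$ as $x$. Then $F\otimes U$ is a conformal bimodule, with the left action on $F$ and the right action on $U$. It maps onto $(F/Q_0F)\otimes U=U$, so the projection $P\to U$ lifts to $F\otimes U$.

Suppose $A\cdot v=0$. The image of $v$ in $F\otimes U$ is zero, because $F\otimes U$ has zero left annihilator. Hence $v\in CP$, and $v=0$ by \eqref{eq:kappa}. Symmetrically, the right annihilator of $P$ is zero. So $C_iV_{ij}C_j=0$ forces $V_{ij}=0$.
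\end{proof}

\begin{lemma}\label{lem:growth}
Let $a,b,w,w_1,\dots,w_h\in\Cend_l$.
\begin{enumerate}
\item The elements $a(0)^p\,w\,b(0)^q$, $p,q\ge0$, are linearly dependent over $H$.
\item If the elements $a(0)^pw_k$, $p\ge0$, $1\le k\le h$, are linearly independent over $H$, then $h\le l^2\deg_xa$. The same holds for the elements $w_k\,a(0)^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a(0)w=a(0,x)w$ and $w\,b(0)=w\,b(0,x-\partial)$. Matrices of $x$-degree at most $e$ form a free $H$-module of rank $l^2(e+1)$. In (1), the $(m+1)^2$ elements with $p,q\le m$ have degree $O(m)$. In (2), the $h(m+1)$ elements with $p\le m$ have degree at most $m\deg_xa+O(1)$. Let $m\to\infty$.
\end{proof}

For a $\Cend$-index $i$, let $g_i\in C_i$ be the scalar matrix $x\det Q_i(x)$. It is nonconstant, and we will substitute it for $a$ or $b$ in Lemma~\ref{lem:growth}.

\begin{proposition}\label{prop:model}
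For every conformal quiver $\Gamma$, the algebra $E(\Gamma)$ is smooth. Its radical $R$ is the sum of the $E_\pi$ over paths of positive length, and $E(\Gamma)/R^2\simeq C\ltimes\bigoplus_\alpha E_\alpha$. It has a FFR if and only if $\Gamma$ is admissible.
\end{proposition}

\begin{proof}
Let $E'\to E(\Gamma)$ be a surjection with a nilpotent kernel. By Corollary~\ref{cor:dim}, it has a multiplicative section $\Phi$ over $C$. The preimage of $V=\bigoplus E_\alpha$ is then a $C$-bimodule, and Lemma~\ref{lem:proj} extends $\Phi$ to a bimodule section over $V$. We extend $\Phi$ further, as a bimodule map, by induction on the length of a path.

Consider a path $\alpha\pi$, where $\alpha$ is an arrow ending at $j$ and $\pi$ has positive length. By (Q1) and (Q2), $\alpha$ does not start at a $\Cend$-vertex. So $E_\alpha$ consists of all matrices of its size over the coefficient ring of $S_j$. Put $\beta_\mu(a,w)=\Phi(a)\oo\mu\Phi(w)$ for $a\in E_\alpha$, $w\in E_\pi$. We need an $H$-linear map $\Phi$ on $E_{\alpha\pi}$ such that $\Phi(a\oo\mu w)=\beta_\mu(a,w)$.

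Working row by row, we may assume that $E_\alpha$ consists of rows. Since $E_\alpha=E_\alpha C_j$, the row $e=(1,0,\dots,0)$ can be written as $\sum_ka_k\oo{m_k}c_k$ with $a_k\in E_\alpha$, $c_k\in C_j$. For a row $v$, let $\hat v$ be the matrix with $n_j$ rows whose first row is $v$ and whose other rows are zero. Then
\begin{equation}\label{eq:row}
v=e\oo0\hat v=\sum_kD_\nu^{m_k}\,a_k\oo\nu(c_k\oo{-\nu}\hat v)\Big|_{\nu=0}.
\end{equation}
If $v\in E_{\alpha\pi}$, then $c_k\oo{-\nu}\hat v\in E_\pi[\nu]$. So $E_{\alpha\pi}=E_\alpha E_\pi$, and we may define
\[
\Phi(v)=\sum_kD_\nu^{m_k}\beta_\nu(a_k,c_k\oo{-\nu}\hat v)\Big|_{\nu=0}.
\]
This map is $H$-linear by sesquilinearity. For $a\in E_\alpha$ we have $c_k\oo{-\nu}\hat a\in C_j[\nu]$, since $C_j$ is a right ideal of $S_j$. Associativity in $E'$ therefore gives
\[
\beta_\mu\big(a_k\oo\nu(c_k\oo{-\nu}\hat a),w\big)=\beta_\nu\big(a_k,c_k\oo{-\nu}(\hat a\oo\mu w)\big).
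\]
Together with \eqref{eq:row} for $v=a$, this yields $\beta_\mu(a,w)=\Phi(a\oo\mu w)$. The new map is a bimodule map because $E_{\alpha\pi}=E_\alpha E_\pi$.

If a path $\pi$ does not start at $j$, then $\Phi(E_\alpha)\Phi(E_\pi)=0$, since $E_\alpha=E_\alpha C_j$ and $C_jE_\pi=0$. Thus $\Phi(a\oo\mu w)=\Phi(a)\oo\mu\Phi(w)$ for all $a\in C+V$ and $w\in E(\Gamma)$. As $C+V$ generates $E(\Gamma)$, the map $\Phi$ is a homomorphic section. The equalities $E_{\alpha\pi}=E_\alpha E_\pi$ also give the description of $E(\Gamma)/R^2$.

Suppose $E(\Gamma)\subseteq\Cend_l$. Then there are at most countably many arrows. Choose a nonzero $w_\pi\in E_\pi$ for each path $\pi$ starting at a $\Cend$-vertex $i$. The elements $g_i(0)^pw_\pi=g_i(x)^pw_\pi$ are linearly independent over $H$. By Lemma~\ref{lem:growth}(2), there are finitely many such paths. Paths ending at $i$ are treated in the same way, so $\Gamma$ is admissible.

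Conversely, let $\Gamma$ be admissible. If it has finitely many arrows, then $E(\Gamma)\subseteq\Bbbk[\partial,x]\otimes\Lambda$, where $\Lambda$ is the finite-dimensional algebra of constant matrices indexed by the paths. A faithful representation of $\Lambda$ embeds $E(\Gamma)$ into some $\Cend_l$.

Infinitely many arrows $\alpha_0,\alpha_1,\dots$ can only go from the void vertex to a $\Cur$-vertex $j$ with no outgoing arrows. The only nonzero products involving $E_{\alpha_m}$ come from the right action of $C_j$. So we may replace these arrows by a single arrow $\alpha$ and embed $E_{\alpha_m}$ as $x^mE_\alpha$ in the corresponding algebra $\Bbbk[\partial,x]\otimes\Lambda$.
\end{proof}

\begin{theorem}\label{thm:class}
An associative conformal algebra $E$ has a FFR and splits in every extension with a nilpotent kernel if and only if $E$ or $E^{\rm op}$ is isomorphic to $E(\Gamma)$ for an admissible conformal quiver $\Gamma$.
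\end{theorem}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:model}. Let $E$ be smooth with a FFR and radical $R$. Put $C=E/R$ and $V=R/R^2$.

\smallskip
\emph{Step 1: $V$ is projective.} Let $M\to V$ be a surjection of $C$-bimodules. By Theorem~\ref{thm:main}, $\HH^3$ of its kernel vanishes, so $\HH^2(C,M)\to\HH^2(C,V)$ is surjective. Hence there is a square-zero extension $E'$ of $C$ by $M$ that maps onto $E/R^2$ and induces the given map on $M$. Lift $E\to E/R^2$ to $E'$. The lift sends $R$ into $M$ and kills $R^2$, so it induces a bimodule section $V\to M$.

\smallskip
\emph{Step 2: $C_iVC_j=0$ for all $\Cend$-indices $i,j$.} For a $B$-bimodule $X$, let $X^Q$ be the $A$-bimodule with $a\cdot\xi=Qa\xi$ and $\xi\cdot b=\xi bQ$. We claim that every homomorphism $V\to X_{ij}(N)^Q$ is zero.

Suppose not, and present $N$ as a quotient of a free $\Bbbk[z]$-module. By Step~1 we obtain a nonzero homomorphism from $V$ to $X_{ij}(\Bbbk[z])^Q=M_{n_i\times n_j}(\Bbbk[x,y,z])$. For a nonzero $\xi$ in its image, the elements
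\[
g_i(0)^p\,\xi\,g_j(0)^q=g_i(x)^pg_j(y)^q\xi
\]
are linearly independent over $H$, because $x$, $y$ and $\partial=x-y+z$ are algebraically independent. Lifting $g_i$, $g_j$ and $\xi$ to $E$ contradicts Lemma~\ref{lem:growth}(1). This proves the claim.

Now apply the claim to the $(i,j)$-component of the homomorphism $V\to(V^\natural)^Q$ that sends $v$ to the map $(a,b)\mapsto a\cdot v\cdot b$. We get $C_iVC_j=0$.

\smallskip
\emph{Step 3: $d(C)\le1$.} Otherwise, by Corollary~\ref{cor:dim}, there is a non-split extension $E'$ of $C$ by some $X_Q$, $X=X_{ij}(\Bbbk[z])$. Lift $E\to C$ to $E'$. The lift induces a homomorphism $V\to X_Q$. It is zero by Step~2, since $\xi\mapsto Q\xi Q$ embeds $X_Q$ into $X^Q$. So the lift factors through $C$ and splits $E'$, a contradiction.

Consequently $E/R^2\simeq C\ltimes V$, and Lemma~\ref{lem:proj} applies to $V$.

\smallskip
\emph{Step 4: $V=CV$ or $V=VC$.} Let $Z$ be a $C$-bimodule. Call a sesquilinear map $\beta_\lambda:V\otimes V\to Z[\lambda]$ a \emph{pairing} if it satisfies the three associativity identities with one argument in $C$. A pairing makes $C\oplus V\oplus Z$ an associative extension of $C\ltimes V$ in which $V+Z$ annihilates $Z$. Lifting $E\to C\ltimes V$ to this extension gives a bimodule map
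\begin{equation}\label{eq:zeta}
\zeta:R^2/R^3\to Z,\qquad \zeta(v\oo\lambda w)=\beta_\lambda(\bar v,\bar w)\quad(v,w\in R).
\end{equation}

Suppose $V\ne CV$. Then $V$ has a direct summand $H$, or $E_\alpha$ with singular $\alpha$. For a marked $\alpha$ ending at $j$ we have $E_\alpha/CE_\alpha\simeq\Bbbk[\partial]^{1\times n_j}$. So in every case $V$ has a nonzero quotient $U'\subseteq\Bbbk[\partial,x]^{1\times n'}$ with zero left action. The right action on $U'$ is either zero or given by \eqref{eq:prod} through one summand of $C$. If also $V\ne VC$, then symmetrically $V$ has a nonzero quotient $U\subseteq\Bbbk[\partial,x]^{n\times1}$ with zero right action.

For $m\ge1$, put $Z=M_{n\times n'}(\Bbbk[\partial,x])\otimes\Bbbk[s]/(s^m)$. Let $C$ act on $Z$ from the right as it does on rows. Let it act from the left as it does on columns, with the $\lambda$-action multiplied by $\exp(\lambda s)$. Then $Z$ is a conformal bimodule, and
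\[
\beta_\lambda(u,u')=\exp(\lambda s)\,(u\oo\lambda u'),\qquad u\in U,\ u'\in U',
\]
induces a pairing on $V$. For fixed nonzero $u,u'$ its degree in $\lambda$ is at least $m-1$. By \eqref{eq:zeta}, this degree is at most that of the product of two fixed preimages of $u,u'$ in $R$. This is impossible for large $m$.

Replacing $E$ by $E^{\rm op}$ if necessary, assume $V=VC$. By Lemma~\ref{lem:proj}, $V=\bigoplus E_\alpha$. These arrows form a quiver $\Gamma$ that satisfies (Q1) and has no arrows between $\Cend$-vertices.

\smallskip
\emph{Step 5: $\Gamma$ satisfies \textup{(Q2)}.} Otherwise there is a path $\alpha\alpha'$ from a $\Cend$-vertex $i$, through a $\Cur$-vertex, to a $\Cend$-vertex $j$. Matrices over $\Bbbk[\partial,x,x']$ carry the associative product
\[
a(-\lambda,x,x')\,b(\partial+\lambda,x+\lambda,x'+\lambda).
\]
Write $C_i$ and $E_\alpha$ in the variable $x$, and $E_{\alpha'}$ and $C_j$ in the variable $x'$. This product makes $Z=M_{n_i\times n_j}(\Bbbk[\partial,x,x'])$ a $C$-bimodule and gives a nonzero pairing $E_\alpha\otimes E_{\alpha'}\to Z[\lambda]$.

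Take a nonzero $\xi$ in the image of the map \eqref{eq:zeta}. The elements $g_i(0)^p\xi\,g_j(0)^q=g_i(x)^pg_j(x'-\partial)^q\xi$ are linearly independent over $H$. This again contradicts Lemma~\ref{lem:growth}(1).

\smallskip
\emph{Step 6: $E\simeq E(\Gamma)$.} Both algebras are smooth, and modulo the squares of their radicals both equal $C\ltimes V$. So there are homomorphisms $E\to E(\Gamma)$ and $E(\Gamma)\to E$ that induce the identity on $C\ltimes V$. Each of their compositions induces the identity on all successive quotients of the powers of the nilpotent radical, and is therefore bijective. Thus $E\simeq E(\Gamma)$, and $\Gamma$ is admissible by Proposition~\ref{prop:model}.
\end{proof}

\begin{example}
Quivers without arrows give the list of \cite{KK}. A single arrow from a $\Cend$-vertex to a $\Cur$-vertex gives the smooth algebra
\[
\begin{pmatrix}\Cend_1&\Cend_1\\0&\Cur_1\end{pmatrix}\subset\Cend_2 .
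\]
So semisimplicity, which is assumed in the text preceding \cite[Theorem~6]{KK}, cannot be omitted from that statement. On the other hand, (Q1) shows that the upper triangular subalgebra of $\Cur_2$ is not smooth, although the ordinary algebra of upper triangular matrices splits in every extension with a nilpotent kernel.
\end{example}

\section{Conclusion}

Let a finite Lie conformal superalgebra act irreducibly on a conformal module of finite rank $n$. It was conjectured in \cite{KK} that the associative conformal algebra generated by this action is isomorphic to $\Cur_n$, to $\Cend_n$, or to $\Cend_{n,Q}$ with $Q=\diag(1,\dots,1,x)$. In particular, it would always be smooth. The envelopes of the superalgebras $W_n$ found in \cite{Kol08} are of this form, but the conjecture fails in general.

\begin{proposition}\label{prop:N4}
There are a Lie conformal superalgebra $L$ of rank $8$ and an irreducible $L$-module of rank $4$ on which $L$ generates the algebra $C\simeq\Cend_{4,\diag(1,1,x,x)}$. One has $\dim\HH^2(C,C)=3$, so $C$ is not isomorphic to any algebra listed in the conjecture.
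\end{proposition}

\begin{proof}
Let $Q=\diag(x,x,1,1)$. Realize $C=\Cend_{4,Q}$ on the space $M_4(\Bbbk[\partial,x])$, and let it act on $H^4$, by
\begin{align*}
a\circ_\lambda b&=a(-\lambda,x)\,Q(x+\lambda)\,b(\partial+\lambda,x+\lambda),\\
a\circ_\lambda v&=a(-\lambda,\partial)\,Q(\partial+\lambda)\,v(\partial+\lambda).
\end{align*}
This module is faithful. It is irreducible because, for $v\ne0$, the leading coefficient of $Q(\partial+\lambda)v(\partial+\lambda)$ in $\lambda$ is a nonzero constant vector.

Grade $C$ and $H^4$ by $\mathbb Z_2$ according to the decomposition $4=2+2$. The supercommutator is $[a_\lambda b]=a\circ_\lambda b-(-1)^{|a||b|}\,b\circ_{-\partial-\lambda}a$. For $b\in M_2(\Bbbk)$, put $\bar b=\tr(b)I-b$, so that $\overline{bc}=\bar c\,\bar b$. Let $L$ be the $H$-span of
\[
\ell=\begin{pmatrix}I&0\\0&(x-\frac12\partial)I\end{pmatrix},\qquad
J_a=\begin{pmatrix}0&0\\0&a\end{pmatrix},\qquad
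G_b=\begin{pmatrix}0&\bar b\\b&0\end{pmatrix},
\]
where $a\in\mathfrak{sl}_2(\Bbbk)$ and $b\in M_2(\Bbbk)$. Matrix multiplication gives
\begin{gather*}
[\ell_\lambda\ell]=(\partial+2\lambda)\ell,\qquad[\ell_\lambda J_a]=(\partial+\lambda)J_a,\qquad[\ell_\lambda G_b]=(\partial+\tfrac32\lambda)G_b,\\
[J_a{}_\lambda J_{a'}]=J_{[a,a']},\qquad[J_a{}_\lambda G_b]=G_{ab},\\
[G_b{}_\lambda G_c]=\tr(b\bar c)\,\ell+(\lambda+\tfrac12\partial)J_{b\bar c-c\bar b}.
\end{gather*}
For instance, the last formula follows from $G_b\circ_\lambda G_c=\diag(\bar bc,(x+\lambda)b\bar c)$ and $\bar bc+\bar cb=b\bar c+c\bar b=\tr(b\bar c)I$. So $L$ is a Lie conformal superalgebra of rank $8$.

The elements $J_a$ generate all constant matrices in the lower right block, including $e=\diag(0,I)$. The products $e\circ_0G_b$ and $G_b\circ_0e$ give all constant matrices in the two off-diagonal blocks. Finally,
\[
e_{p3}\circ_0e_{3q}=e_{pq},\qquad x^me_{p1}\circ_0e_{1q}=x^{m+1}e_{pq}.
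\]
Hence $L$ generates $C$. Every $L$-submodule of $H^4$ is then a $C$-submodule, so $H^4$ is irreducible over $L$. By Corollary~\ref{cor:def}, $\dim\HH^2(C,C)=3+1-1=3$. For the algebras in the conjecture this group is zero by Corollary~\ref{cor:dim}.
\end{proof}

The superalgebra $L$ is the centerless small $N=4$ conformal superalgebra. Its finite irreducible modules were classified in \cite{CL}, so the module above is not new; the point here is the computation of its envelope. We do not determine which other matrices $Q$ arise from irreducible representations of finite Lie conformal superalgebras.

\end{document}
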